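\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

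\begin{document}

\title[Small homotopy functors over a general base]{A classification of small homotopy functors over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bases of enrichment $\V$ over which Chorny's classification of small homotopy functors from spectra to spectra remains true. Small $\V$-functors $\M\to\V$ are equivalent to pro-objects of $\M$, for all presentable $\V$-modules $\M$, exactly when $\V$ is stable and rigid. Over a stable $\V$, all these functors are filtered colimits of representable functors exactly when $\V$ satisfies a weaker condition, which we call regularity. Every homological localization of spectra is regular, and the derived category of sheaves of vector spaces on a topological space is regular if and only if the space is.
\end{abstract}

\keywords{small functors, pro-objects, rigid categories, trace-class maps}

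\maketitle

\section{Introduction}

Let $\V$ be a \emph{base}, by which we mean a presentably symmetric monoidal $\infty$-category, and let $\M$ be a presentable $\V$-module. Combinatorial monoidal model categories and their modules supply the examples. We write $\V^\M$ for the $\infty$-category of small $\V$-enriched functors $\M\to\V$. Every pro-object of $\M$ defines such a functor:
\[
P\colon \Pro(\M)^\op\longrightarrow \V^\M,\qquad \{m_i\}\longmapsto \colim_i\hom(m_i,-).
\]
For $\V=\M=\Sp$, B.~Chorny proved that every small homotopy functor is, up to weak equivalence, a filtered colimit of representable functors, \cite[Corollary~5.3]{Chorny}. His main theorem, \cite[Theorem~5.4]{Chorny}, says that $P$ is an equivalence; it is formulated as a Quillen equivalence.

In this work we find the exact range of both statements, and the two ranges turn out to be different. Theorem~\ref{main} asserts that
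\begin{quote}
\emph{$P$ is an equivalence for every $\M$ if and only if $\V$ is stable and rigid in the sense of Gaitsgory and Rozenblyum.}
\end{quote}
For the other statement, consider an object $v$ of a stable base and the pro-object $\{m_i\}$ corepresenting $x\mapsto\Map(\one,v\otimes x)$. We call $\V$ \emph{regular} if the biduality map $\colim_i\hom(m_i,\one)\to v$ is always an equivalence. Theorem~\ref{classification} asserts that
\begin{quote}
\emph{a stable base $\V$ is regular if and only if, for every $\M$, every small functor $\M\to\V$ is a filtered colimit of representable functors.}
\end{quote}
In that case $P$ is a localization, so small functors are still classified by pro-objects. Neither theorem assumes that $\V$ has enough compact or dualizable objects.

The rigid bases are exactly the regular bases with compact unit. They include modules over a commutative ring spectrum, genuine $G$-spectra, and sheaves of spectra on a compact Hausdorff space. Regularity passes to monoidal localizations. Thus the first of Chorny's statements holds $E$-locally for every spectrum $E$, whereas the second holds only if the localization is smashing.

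One might expect regularity to be a more familiar condition in disguise, and we rule out the two natural candidates. It is not the same as being a localization of a rigid base: for sheaves on a space $X$ we recover the separation axiom of the same name, while a localization of a rigid base requires $X$ to be completely regular (Proposition~\ref{sheaves}). Nor does it follow from the existence of dualizable generators: the classification can fail over a base generated by its unit (Proposition~\ref{counterexample}).

Let us compare these results with earlier work. Chorny extended his theorem to linear simplicial functors from a stable model category to spaces, \cite{Chorny-linear}. In $\infty$-categorical terms this corresponds to Lurie's description of pro-objects as accessible left exact functors, \cite[\S A.8.1]{SAG}, which we use. These results vary the domain but not the base. Over a compactly generated rigid base the equivalence is a short formal consequence of that description, and we claim no novelty for this case; compare \cite[\S4]{HSS}. In ordinary enriched category theory, S.~Lack and G.~Tendas compare flat functors with filtered colimits of representables, in particular over locally finitely presentable bases with dualizable generators, \cite{LT}.

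Trace-class maps and nuclear objects, in the form used here, are due to D.~Clausen and P.~Scholze, \cite[Lecture~VIII]{CS}, and our biduality map extends their nuclearity condition beyond compactly generated categories. We rely on M.~Ramzi's criterion for rigidity, \cite{Ramzi}. The link between trace-class maps of idempotents and the relation $\overline{U'}\subset U$ appears in the work of K.~Aoki, \cite[Example~7.28]{Aoki}. To our knowledge, the two characterizations and the examples delimiting them are new.

We work with $\infty$-categories and do not construct model structures on large functor categories. The classification of strictly enriched homotopy functors is deduced by rectification.

\subsection*{Organization of the paper}
Section~\ref{preliminaries} constructs a right adjoint to $P$. Section~\ref{section-regular} introduces regular bases and compares them with rigid ones. The classification is carried out in Section~\ref{section-classification}, and Section~\ref{section-examples} contains the examples. In Section~\ref{section-strict} we pass to model categories. Section~\ref{section-proof} completes the proof of Theorem~\ref{main}.

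\section{Preliminaries on small functors and pro-objects}\label{preliminaries}

Categories are $\infty$-categories unless they are called ordinary or model categories. A $\V$-\emph{module} is a presentable category with an action of $\V$ that preserves colimits in each variable. It has mapping objects $\hom(m,x)\in\V$ and cotensors $x^c$ for $c\in\V$, and it is stable if $\V$ is. For $m\in\V$ we put $m^\vee=\hom(m,\one)$. Mapping spaces are denoted by $\Map$ and mapping spectra by $\map$. In a stable base we put $\Gamma=\map(\one,-)$.

Enriched functors between $\V$-modules are the same as lax $\V$-linear functors, \cite{Heine}. We use two standard facts about the category $\Fun_\V(\M,\V)$ that they form; see \cite[\S6]{Hinich} and \cite{Heine}.
\begin{itemize}
\item Small limits, small colimits and tensors with objects of $\V$ exist and are computed objectwise. Equivalences are detected objectwise.
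\item (Yoneda lemma) There is a fully faithful functor $m\mapsto R^m=\hom(m,-)$ on $\M^\op$, and naturally $\Map(v\otimes R^m,F)\simeq\Map(v,F(m))$.
\end{itemize}
The category $\V^\M$ of \emph{small functors} is the closure of the functors $v\otimes R^m$ under small colimits.

\begin{lemma}\label{accessible}
A $\V$-functor $F\colon\M\to\V$ is small if and only if its underlying functor is accessible. If $\V$ is stable, then $\V^\M$ is stable and every small functor is exact.
\end{lemma}

\begin{proof}
The functors $v\otimes R^m$ are accessible, and they are exact if $\V$ is stable. Both properties pass to small colimits.

Conversely, let $F$ be accessible. Choose a regular cardinal $\kappa$ such that $F$ preserves $\kappa$-filtered colimits, $\V$ and $\M$ are $\kappa$-compactly generated, and the action preserves $\kappa$-compact objects. Let $\mathcal C$ be the closure under $\kappa$-small colimits of the functors $v\otimes R^m$ with $v$ and $m$ $\kappa$-compact. These functors preserve $\kappa$-filtered colimits. By the Yoneda lemma, $\mathcal C$ is essentially small and consists of $\kappa$-compact objects of $\Fun_\V(\M,\V)$. Let $G$ be the colimit of the $\kappa$-filtered diagram $\mathcal C_{/F}\to\V^\M$. Then $\Map(C,G)\simeq\Map(C,F)$ for all $C\in\mathcal C$. Hence $G\to F$ is an equivalence on $\kappa$-compact objects, and therefore on all objects.

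Finally, if $\V$ is stable, then accessible functors are closed under shifts and cofibers in the stable category $\Fun_\V(\M,\V)$.
\end{proof}

Recall from \cite[\S A.8.1]{SAG} that $\Pro(\M)^\op$ is the category of accessible left exact functors from $\M$ to spaces. It is freely generated under small filtered colimits by the functors $jm=\Map(m,-)$, and each of its objects is a colimit of such functors over a directed poset. We define $P\colon\Pro(\M)^\op\to\V^\M$ as the functor preserving filtered colimits with $Pjm=R^m$. Its essential image consists of the filtered colimits of representable functors.

If $\V$ is stable, we identify $\Pro(\M)^\op$ with the category of accessible exact functors $\M\to\Sp$, \cite[1.4.2.23]{HA}. Then $jm=\map(m,-)$, and colimits are computed objectwise.

\begin{proposition}\label{adjunction}
Let $\V$ be stable. Then $P$ has an exact right adjoint $N$, given by $NF=\Gamma\circ F$, and the unit $jm\to NPjm$ is an equivalence. If $\one$ is compact, then $N$ preserves colimits and $P$ is fully faithful.
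\end{proposition}

\begin{proof}
The functor $\Gamma\circ F$ is accessible and exact by Lemma~\ref{accessible}. Both $\Map(PX,F)$ and $\Map(X,NF)$ take filtered colimits in $X$ to limits. For $X=jm$ they agree naturally, by the Yoneda lemma. This gives the adjunction, and $NR^m=\Gamma\hom(m,-)=jm$. If $\one$ is compact, then $\Gamma$ and $N$ preserve colimits. The unit is then an equivalence on all filtered colimits of the objects $jm$.
\end{proof}

\section{Regular bases}\label{section-regular}

In this section $\V$ is stable. For $v\in\V$ put $T_v=v\otimes R^\one\in\V^\V$, so that $T_v(x)=v\otimes x$. By the Yoneda lemma, $v\mapsto T_v$ is a fully faithful left adjoint to evaluation at $\one$.

\begin{definition}
Put $t(v)=(PNT_v)(\one)$, and let $\eps_v\colon t(v)\to v$ be induced by the counit $PNT_v\to T_v$. The stable base $\V$ is \emph{regular} if $\eps_v$ is an equivalence for every $v$.
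\end{definition}

Explicitly, if $\Gamma(v\otimes -)\simeq\colim_i\map(m_i,-)$, then $t(v)\simeq\colim_i m_i^\vee$. For compact $c$ this gives $\map(c,t(v))\simeq\Gamma(v\otimes c^\vee)$. So if $\V$ is compactly generated with compact unit, then $\eps_v$ is an equivalence precisely when $v$ is nuclear in the sense of \cite{CS}.

A map $f\colon c\to v$ is \emph{trace-class} if, for some object $m$ and some maps $u\colon\one\to m\otimes v$ and $e\colon c\otimes m\to\one$, it is homotopic to the composite
\begin{equation}\label{trace-class}
c\xrightarrow{\ c\otimes u\ }c\otimes m\otimes v\xrightarrow{\ e\otimes v\ }v.
\end{equation}
Trace-class maps form a two-sided ideal closed under shifts, and symmetric monoidal functors preserve them. The identity of $c$ is trace-class if and only if $c$ is dualizable.

By the Yoneda lemma, $e$ and $u$ are the same as maps $T_c\to R^m\to T_v$. So $f$ is trace-class if and only if $T_f$ factors through a representable functor. We note two consequences.
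\begin{itemize}
\item[(T1)] The value $m^\vee\to v$ at $\one$ of any map $R^m\to T_v$ is trace-class.
\item[(T2)] Every trace-class map into $v$ factors through $\eps_v$, because every map $Pjm\to T_v$ factors through the counit.
\end{itemize}

A stable base is \emph{rigid} if its unit is compact and the multiplication $\V\otimes\V\to\V$ has a colimit-preserving right adjoint that is a map of bimodules, \cite[Chapter~1, \S9]{GR}. We only use the following criterion, \cite[Corollary~4.57]{Ramzi}; see also \cite[\S1.2]{Efimov}. Call an object \emph{basic nuclear} if it is the colimit of a sequence of trace-class maps. Then \emph{$\V$ is rigid if and only if $\one$ is compact and the basic nuclear objects generate $\V$ under colimits}.

\begin{lemma}\label{interpolation}
Let $\V$ be regular and $\kappa$-compactly generated, with compact unit. Then every trace-class map $c\to v$ is a composite of trace-class maps $c\to c'\to v$ with $c'$ $\kappa$-compact.
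\end{lemma}

\begin{proof}
Write the map as in \eqref{trace-class}. By regularity and (T1), $v$ is a filtered colimit of objects $m_i^\vee$ with trace-class maps $m_i^\vee\to v$. Since $\one$ is compact, $u$ lifts to some $m\otimes m_i^\vee$. For the same reason it lifts further to $u'\colon\one\to m\otimes c'$, for some map $c'\to m_i^\vee$ with $c'$ $\kappa$-compact. The pair $(u',e)$ defines the required map $c\to c'$, and $c'\to m_i^\vee\to v$ is trace-class.
\end{proof}

\begin{proposition}\label{rigid}
A stable base is rigid if and only if it is regular and its unit is compact.
\end{proposition}

\begin{proof}
Let $\V$ be rigid. By Proposition~\ref{adjunction}, $t$ preserves colimits, so it is enough to consider $\eps_v$ for a basic nuclear object $v=\colim_n v_n$. Factor each transition map as $T_{v_n}\to R^{m_n}\to T_{v_{n+1}}$. Then $T_v\simeq\colim_nR^{m_n}$ lies in the image of $P$. As $P$ is fully faithful, the counit is an equivalence at $T_v$.

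Conversely, let $\V$ be regular with compact unit. Choose an uncountable regular $\kappa$ such that $\V$ is $\kappa$-compactly generated. The $\kappa$-compact basic nuclear objects form an essentially small class $\mathcal B$ closed under shifts. Iterating Lemma~\ref{interpolation} shows that every trace-class map factors through an object of $\mathcal B$.

Suppose that $\map(b,v)=0$ for all $b\in\mathcal B$. Then all the maps $m_i^\vee\to v$ in the presentation $v\simeq\colim_im_i^\vee$ are null. For every $x$ we have $\pi_*\Gamma(v\otimes x)=\colim_i\pi_*\Gamma(m_i^\vee\otimes x)$, and every term maps to this colimit by zero. Hence $NT_v=0$, and $v\simeq t(v)=0$. Therefore $\mathcal B$ generates $\V$.
\end{proof}

\section{Classification of small functors}\label{section-classification}

When the unit is not compact, $N$ does not preserve colimits, and the counit $PNF\to F$ cannot be studied by induction on the cells of $F$. The next lemma replaces that induction.

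\begin{lemma}\label{null}
Let $\V$ be stable, $F\in\V^\M$ and $x\in\M$. There are a directed poset $I$ and a diagram $K\colon I\to\V$ such that $\colim_iK_i$ is the cofiber of $(PNF)(x)\to F(x)$ and the map
\[
\colim_i\eps_{K_i}\colon\colim_it(K_i)\longrightarrow\colim_iK_i
\]
is null.
\end{lemma}

\begin{proof}
Write $NF=\colim_{i\in I}jm_i$. Then $PNF=\colim_iR^{m_i}$, and the counit is a cocone $R^{m_i}\to F$. Let $F_i$ be the cofiber of $R^{m_i}\to F$ and put $K_i=F_i(x)$. This diagram has the required colimit.

By Proposition~\ref{adjunction} and a triangle identity, $N$ takes the cocone $R^{m_i}\to F$ to the colimit cocone $jm_i\to NF$. Since $N$ is exact, $\colim_iNF_i=0$. Consider the $\V$-functors
\[
H_i=F_i(-\otimes x)\colon\V\to\V,
\]
which are small by Lemma~\ref{accessible}. We have $NH_i=(NF_i)(-\otimes x)$, so $\colim_iNH_i=0$. Since $P$ preserves colimits, $\colim_iPNH_i=0$.

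Now $H_i(\one)=K_i$, and the adjoint maps $T_{K_i}\to H_i$ are equivalences at $\one$. By naturality of $PN\to\id$, the map of $I$-diagrams $\eps_K$ factors as
\[
t(K_i)=(PNT_{K_i})(\one)\longrightarrow(PNH_i)(\one)\longrightarrow H_i(\one)=K_i.
\]
The colimit of the middle term is zero.
\end{proof}

A filtered colimit of representable functors need not be the canonical one, and a priori such a presentation only splits the counit. Diagram categories allow us to make these splittings coherent.

\begin{lemma}\label{section}
Let $\V$ be stable and let $I$ be a poset. Suppose that every small functor $\Fun(I^\op,\V)\to\V$ is a filtered colimit of representable functors. Then for every $K\colon I\to\V$ the map $\eps_K\colon tK\to K$ has a section in $\Fun(I,\V)$.
\end{lemma}

\begin{proof}
The category $\M=\Fun(I^\op,\V)$ is the free $\V$-module on $I$. The universal diagram $i\mapsto y_i$ has $y_i(l)=\one$ for $l\le i$ and $y_i(l)=0$ otherwise. So there is a $\V$-linear colimit-preserving functor $F\colon\M\to\V$ with $F(y_i)\simeq K_i$ naturally in $i$. It is small by Lemma~\ref{accessible}, hence a filtered colimit $\colim_{a\in A}R^{m_a}$. Put $Y_i=-\otimes y_i\colon\V\to\M$. Naturally in $i$,
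\[
T_{K_i}\simeq F\circ Y_i\simeq\colim_aR^{m_a}\circ Y_i.
\]

We claim that $R^m\circ Y_i$ is representable for every $m$. Each component of $Y_i$ is the identity or zero, so $Y_i$ is accessible and preserves limits and cotensors. Let $\Lambda$ be its left adjoint. The unit $m\to Y_i\Lambda m$ classifies a map $R^{\Lambda m}\to R^m\circ Y_i$ between functors preserving cotensors. Evaluating at $w$ and applying $\Map(c,-)$, we get the adjunction equivalence $\Map(\Lambda m,w^c)\to\Map(m,Y_i(w^c))$. This proves the claim.

Since the Yoneda embedding is fully faithful, the diagram $(i,a)\mapsto R^{m_a}\circ Y_i$ comes from a diagram $n\colon I\times A\to\V^\op$. Put $X_i=\colim_ajn_{i,a}$. Then $T_K\simeq PX$ as $I$-diagrams. The unit $X\to NPX$ induces a section of $PNPX\to PX$, which we evaluate at $\one$.
\end{proof}

\begin{theorem}\label{classification}
For a stable base $\V$ the following are equivalent.
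\begin{enumerate}
\item $\V$ is regular.
\item For every $\V$-module $\M$, every small functor $\M\to\V$ is a filtered colimit of representable functors.
\item The same holds for the modules $\M=\Fun(I^\op,\V)$, where $I$ is a directed poset.
\item For every $\V$-module $\M$, the functor $N\colon\V^\M\to\Pro(\M)^\op$ is fully faithful.
\item The functor $N$ is fully faithful for $\M=\V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $N$ is fully faithful if and only if $PNF\to F$ is always an equivalence. This gives $(4)\Rightarrow(5)\Rightarrow(1)$ and $(4)\Rightarrow(2)\Rightarrow(3)$.

Assume (1) or (3). Given $F$ and $x$, take the diagram $K$ of Lemma~\ref{null}. The map $\eps_K$ has a section, by definition in case (1) and by Lemma~\ref{section} in case (3). So the null map $\colim_i\eps_{K_i}$ has a section, and its target is zero. Hence $(PNF)(x)\simeq F(x)$, which is (4).
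\end{proof}

Over a regular base, therefore, $\V^\M$ is the localization of $\Pro(\M)^\op$ at the maps inverted by $P$. The functor $N$ identifies it with the full subcategory of those $\{m_i\}$ for which
\begin{equation}\label{local}
\colim_i\Gamma\hom(m_i,x)\longrightarrow\Gamma\colim_i\hom(m_i,x)
\end{equation}
is an equivalence for every $x\in\M$.

In most examples regularity can be tested on elements. By a \emph{homology functor} we mean any functor $h$ from $\V$ to abelian groups that preserves the zero object and filtered colimits. A family of such functors \emph{detects zero} if they vanish simultaneously only on the zero object.

\begin{proposition}\label{criterion}
Let $\V$ be a stable base with a family $\mathcal H$ of homology functors that detects zero. The following are equivalent.
\begin{enumerate}
\item[(a)] $\V$ is regular.
\item[(b)] Every small functor $\V\to\V$ is a filtered colimit of representable functors.
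\item[(c)] For all $h\in\mathcal H$ and $v\in\V$, every element of $h(v)$ lies in the image of $h(f)$ for some trace-class map $f\colon c\to v$.
\end{enumerate}
The implication $\mathrm{(b)}\Rightarrow\mathrm{(c)}$ holds for any family of homology functors.
\end{proposition}

\begin{proof}
Theorem~\ref{classification} gives (a)$\Rightarrow$(b). If $T_v\simeq\colim_aR^{m_a}$, then $h(v)=\colim_ah(m_a^\vee)$, and (c) follows from (T1).

Assume (c). By (T2), every $h(\eps_v)$ is surjective. For a diagram $K$ as in Lemma~\ref{null}, the map $h(\colim_i\eps_{K_i})$ is then both surjective and zero. Hence $\colim_iK_i=0$. So all counits are equivalences, and (a) follows.
\end{proof}

We do not know whether (b) implies (a) for a base that has no such family. We can now state the generalization of Chorny's main theorem.

\begin{theorem}\label{main}
For an arbitrary base $\V$ the following are equivalent.
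\begin{enumerate}
\item $P\colon\Pro(\M)^\op\to\V^\M$ is an equivalence for every $\V$-module $\M$.
\item $\V$ is stable and $P\colon\Pro(\V)^\op\to\V^\V$ is an equivalence.
\item $\V$ is stable and rigid.
\end{enumerate}
\end{theorem}

The proof, given in Section~\ref{section-proof}, does not depend on the next two sections.

\section{Examples and counterexamples}\label{section-examples}

\subsection{Compactly generated bases and localizations}

\begin{proposition}
A compactly generated stable base is regular if and only if its compact objects are dualizable.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{criterion} to the functors $\pi_0\map(c,-)$ with $c$ compact. Condition (c) says that every map out of a compact object is trace-class. Equivalently, the identity of every compact object is trace-class.
\end{proof}

For instance, the classification fails for parametrized spectra over the circle with the fiberwise smash product. The compact generator $\Sigma^\infty_+\mathbb Z$ of $\Fun(B\mathbb Z,\Sp)$ is not dualizable.

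We call $\V$ a \emph{localization} of a base $\W$ if there is a symmetric monoidal functor $L\colon\W\to\V$ with a fully faithful right adjoint $\iota$.

\begin{proposition}\label{localization}
A localization of a regular base is regular.
\end{proposition}

\begin{proof}
The category $\V$ is a $\W$-module, hence stable, with mapping objects $\iota\hom(m,x)$. By Lemma~\ref{accessible}, $F\mapsto\iota F$ is a functor $\V^\V\to\W^\V$. It preserves representable functors and commutes with $N$.

For $F\in\V^\V$ consider the cocone $R^{m_i}\to F$ from the proof of Lemma~\ref{null}. Then $N$ takes $\iota R^{m_i}\to\iota F$ to a colimit cocone. On $\W^\V$ the functor $N$ is fully faithful, so it reflects colimits. Thus $\colim_i\iota\hom(m_i,x)\simeq\iota F(x)$ for all $x$. Applying $L$ gives $PNF\simeq F$.
\end{proof}

This applies to all locally rigid stable bases, since they are localizations of rigid ones, \cite{Ramzi}. It also applies to the category $\Sp_E$ of $E$-local spectra.

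\begin{corollary}
Let $E$ be any spectrum. Every small functor $\Sp_E\to\Sp_E$ is a filtered colimit of representable functors. These functors are classified by the pro-objects $\{m_i\}$ of $\Sp_E$ such that the spectrum $\colim_i\map(m_i,x)$ is $E$-local for every $E$-local $x$. The functor $P$ is an equivalence if and only if $E$-localization is smashing.
\end{corollary}

\begin{proof}
The base $\Sp_E$ is regular, and $\Gamma$ is the inclusion $\Sp_E\to\Sp$. So \eqref{local} is the $E$-localization map. The unit is compact exactly when the inclusion preserves colimits, that is, when the localization is smashing. Now use Proposition~\ref{rigid} and Theorem~\ref{main}.
\end{proof}

\subsection{Sheaves}

Let $k$ be a field and $X$ a topological space. The unbounded derived category $D(X)$ of sheaves of $k$-vector spaces is a stable base. For $Z\subset X$ open or closed, $k_Z$ is the constant sheaf on $Z$ extended by zero. Recall that $X$ is regular if every neighborhood of a point contains a closed neighborhood. It is completely regular if points and closed sets not containing them are separated by continuous real functions.

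\begin{proposition}\label{sheaves}
The base $D(X)$ is regular if and only if $X$ is regular. If $D(X)$ is a localization of a rigid base, then $X$ is completely regular.
\end{proposition}

\begin{proof}
Let $U'$ and $U$ be open with $Z=\overline{U'}\subset U$. Then $k_{U'}\to k_U$ is trace-class. Indeed, in \eqref{trace-class} take $m=k_Z$ with the canonical maps
\[
u\colon k_X\to k_Z=k_Z\otimes k_U,\qquad e\colon k_{U'}\otimes k_Z=k_{U'}\to k_X.
\]
The stalks $v\mapsto H^n(v)_p$ are homology functors that detect zero. Every element of $H^n(v)_p$ comes from a map $k_U[-n]\to v$ with $p\in U$. If $X$ is regular, we can restrict this map to a smaller neighborhood $U'$ as above, making it trace-class. So $D(X)$ is regular by Proposition~\ref{criterion}.

For a map $g\colon c\to k_X$ let $S(g)$ be the set of points $p$ with $g_p\ne0$. It is open, since it is the set where the image of $H^0(c)\to k_X$ has nonzero stalk. We claim that
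\begin{equation}\label{closure}
\overline{S(gf)}\subset S(g)\qquad\text{for every trace-class map }f\colon c'\to c.
\end{equation}
Let $f$ be given by $u\colon k_X\to m\otimes c$ and $e\colon c'\otimes m\to k_X$. Put $w=(m\otimes g)u\colon k_X\to m$, so that $gf=e(c'\otimes w)$. If $g_p=0$, then the section of $H^0(m)$ defined by $w$ has zero germ at $p$. Hence $w_q=0$, and so $(gf)_q=0$, for all $q$ near $p$. This proves \eqref{closure}.

Now let $U$ be an open neighborhood of $p$ and let $g\colon k_U\to k_X$ be the inclusion, so that $S(g)=U$. If $D(X)$ is regular, Proposition~\ref{criterion} gives a trace-class map $f\colon c\to k_U$ with $p\in S(gf)$. By \eqref{closure}, $X$ is regular.

Finally, let $L\colon\W\to D(X)$ be a localization with $\W$ rigid, and write $k_U=Lc_1$. By Proposition~\ref{rigid} and (T1), $c_1$ is a filtered colimit of objects mapping to it by trace-class maps. So there is a trace-class map $f_0\colon c_0\to c_1$ with $p\in S(g\circ Lf_0)$. Apply Lemma~\ref{interpolation} repeatedly to insert midpoints. We obtain maps $f_r\colon c_r\to c_1$ for all dyadic $r\in[0,1]$, with $f_1=\id$, such that for $r<s$ the map $f_r$ is homotopic to a trace-class map $c_r\to c_s$ followed by $f_s$. The open sets $U_r=S(g\circ Lf_r)$ satisfy $p\in U_0$ and $U_1=U$. By \eqref{closure}, $\overline{U_r}\subset U_s$ for $r<s$. As in Urysohn's lemma, the function $q\mapsto\inf(\{r\mid q\in U_r\}\cup\{1\})$ is continuous. It vanishes at $p$ and equals $1$ outside $U$.
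\end{proof}

There are regular spaces that are not completely regular; see \cite{Mysior}. Hence the classification holds over some bases that are not localizations of any rigid base.

\subsection{Dualizable generators are not enough}

\begin{proposition}\label{counterexample}
There is a stable base $\V$, generated under colimits by the shifts of its unit, over which some small functor $\V\to\V$ is not a filtered colimit of representable functors.
\end{proposition}

\begin{proof}
For a rational vector space $A$, let $J(A)$ be the space of sequences in $A$ modulo the sequences that span a finite-dimensional subspace. This is a linear functor, and $J(A)=0$ exactly when $A$ is finite-dimensional. Termwise tensoring gives natural maps $J(A)\otimes B\to J(A\otimes B)\leftarrow A\otimes J(B)$.

Define an ordinary additive category $\mathcal C$ as follows. Its objects are the rational vector spaces of at most countable dimension. A morphism $A\to B$ is a pair of linear maps $f\colon A\to B$ and $\varphi\colon A\to J(B)$. The tensor product of objects is the usual one, and
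\begin{align*}
(g,\psi)\circ(f,\varphi)&=(gf,\ J(g)\varphi+\psi f),\\
(f,\varphi)\otimes(f',\varphi')&=(f\otimes f',\ \varphi\otimes f'+f\otimes\varphi'),
\end{align*}
where the second formula uses the natural maps above. With the constraints of vector spaces, $\mathcal C$ is symmetric monoidal. Countable direct sums are coproducts in $\mathcal C$, and the tensor product preserves them.

Let $\V$ be the category of functors $\mathcal C^\op\to\Sp$ that preserve countable products, with the localized Day convolution. It is the universal stable base receiving a symmetric monoidal functor $A\mapsto[A]$ from $\mathcal C$ that preserves countable coproducts, \cite[\S4.8.1]{HA}. The shifts of the objects $[A]$ generate $\V$, and each $[A]$ is a sum of copies of $\one=[\Q]$.

The object $[A]$ corepresents evaluation at $A$. Among the functors preserving finite products, this evaluation is corepresented by the Eilenberg--Mac\,Lane functor $H\mathcal C(-,A)$, because $\mathcal C$ is additive; see \cite[\S C.1.5]{SAG}. That functor already preserves countable products, so it equals $[A]$. In particular, $\Gamma[A]$ is $A\oplus J(A)$ in degree zero, and $\Gamma\one=H\Q$.

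The functor $(f,\varphi)\mapsto f$ induces a symmetric monoidal colimit-preserving functor $\rho$ from $\V$ to the derived category of $\Q$. The map
\begin{equation}\label{duals}
\map(m,\one)\longrightarrow\map(\rho m,\Q)
\end{equation}
is an equivalence for $m=\one$, and hence for all $m$.

Choose an infinite-dimensional $A$ and a nonzero map $\varphi\colon\Q\to J(A)$. Let $v$ be the cofiber of $(0,\varphi)\colon\one\to[A]$. This map is injective on $\pi_0\Gamma$ and is killed by $\rho$. Therefore
\[
\pi_1\Gamma v=0,\qquad \pi_1\rho v=\Q.
\]
Let $f\colon c\to v$ be a trace-class map as in \eqref{trace-class}, and let $a\colon\Sigma\Q\to\rho c$ be any map. By \eqref{duals}, $\rho(e)\circ(a\otimes\rho m)\simeq\rho(e')$ for some $e'\colon\Sigma\one\otimes m\to\one$. The pair $(u,e')$ defines a map $f'\colon\Sigma\one\to v$ with $\rho(f')\simeq\rho(f)a$. Since $\pi_1\Gamma v=0$, the map $f'$ is null. So the homology functor $\pi_1\rho$ kills every trace-class map into $v$, although it does not vanish on $v$. The last assertion of Proposition~\ref{criterion} finishes the proof.
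\end{proof}

\section{Homotopy functors of model categories}\label{section-strict}

Let $\sV$ be a stable combinatorial symmetric monoidal model category with cofibrant unit, satisfying the monoid axiom. Assume that its weak equivalences are closed under coproducts, filtered colimits, and tensoring with cofibrant objects. Symmetric spectra, their $E$-local model structures, and chain complexes over a commutative ring are examples. Let $\sM$ be a combinatorial $\sV$-model category. We denote the underlying base and module by $\V$ and $\M$.

Following \cite{Chorny}, a strict $\sV$-functor $\sM\to\sV$ is \emph{small} if it is a left Kan extension from a small full subcategory. It is a \emph{homotopy functor} if it preserves weak equivalences between fibrant objects. Let $\sH$ be the ordinary category of small homotopy functors. A map in $\sH$ is a weak equivalence if it is one at every fibrant object. Let $\sH_\infty$ be the $\infty$-category obtained by inverting these maps.

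The functor $\sV\to\V$ is lax monoidal, so it turns strictly enriched categories and functors into $\V$-enriched ones. It turns the full subcategory of bifibrant objects of $\sM$ into $\M$; see \cite[\S3, Corollary~3.8]{ABS}. Restriction to bifibrant objects therefore defines a functor
\[
\Phi\colon\sH_\infty\to\Fun_\V(\M,\V).
\]
It is compatible with evaluation and with the functors represented by bifibrant objects. The use of bifibrant objects in the next proof follows \cite{CW}.

\begin{proposition}\label{rectification}
The functor $\Phi$ induces an equivalence $\sH_\infty\simeq\V^\M$.
\end{proposition}

\begin{proof}
For a small full subcategory $\sC\subset\sM$, the strict functors $\sC\to\sV$ carry the projective model structure, \cite[Theorem~6.1]{SS}. It is a combinatorial $\sV$-model structure, so its underlying category $\mathcal D_\sC$ is a $\V$-module and is stable. The evaluations $\mathcal D_\sC\to\V$ are right adjoints, hence exact. They preserve coproducts by our assumption on $\sV$, hence all colimits. As they are jointly conservative, the objects $A\otimes R^c$, with $A$ cofibrant and $c\in\sC$, generate $\mathcal D_\sC$ under colimits.

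Let $Q$ be a cofibrant replacement functor for this model structure, and let $\Lan$ denote left Kan extension to $\sM$. For every $x\in\sM$, the functor $G\mapsto(\Lan QG)(x)$ preserves colimits on $\mathcal D_\sC$, since left Kan extension to $\sC\cup\{x\}$ is left Quillen. If $\sC$ consists of bifibrant objects, the generators $A\otimes R^c$ are homotopy functors. It follows that every $\Lan QG$ is then a homotopy functor.

By \cite[\S7]{Dugger} and \cite[Theorem~2.19]{AR}, there are arbitrarily large regular cardinals $\lambda$ with the following properties:
\begin{itemize}
\item $\sM$ is locally $\lambda$-presentable, and $R^a$ preserves $\lambda$-filtered colimits for every $\lambda$-presentable $a$;
\item a bifibrant replacement functor preserves $\lambda$-filtered colimits and $\lambda$-presentable objects.
\end{itemize}
Fix such a $\lambda$, and let $\sC$ be a skeleton of the $\lambda$-presentable bifibrant objects. Every bifibrant object is a retract of its replacement, hence of a $\lambda$-filtered colimit of objects of $\sC$. Let $\sH^\lambda\subset\sH$ consist of the left Kan extensions from $\lambda$-presentable objects. These functors preserve $\lambda$-filtered colimits, so a map in $\sH^\lambda$ is a weak equivalence if and only if it is one on $\sC$. Consequently restriction and $\Lan Q$ induce inverse equivalences between $\sH^\lambda_\infty$ and $\mathcal D_\sC$.

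On $\sH^\lambda_\infty$ the functor $\Phi$ preserves colimits, because all evaluations do. It sends the generator $A\otimes R^c$ to $A\otimes R^c$. On both sides, maps from this object to $F$ are computed by $\Map(A,F(c))$. Hence $\Phi$ is fully faithful on $\sH^\lambda_\infty$, and its image is the closure of these generators under colimits. Finally, $\sH$ is the increasing union of the $\sH^\lambda$, and localization commutes with this union.
\end{proof}

\begin{corollary}\label{strict}
The base $\V$ is regular if and only if, for every $\sM$, every small homotopy functor $\sM\to\sV$ is weakly equivalent to a filtered colimit of functors represented by cofibrant objects. It is rigid if and only if $\Phi^{-1}P\colon\Pro(\M)^\op\to\sH_\infty$ is an equivalence for every $\sM$.
\end{corollary}

\begin{proof}
A diagram in $\M$ indexed by a poset comes from a strict diagram in $\sM$, \cite[1.3.4.25]{HA}, which we may take objectwise bifibrant. Strict filtered colimits of homotopy functors are homotopy functors, and $\Phi$ takes them to colimits. So the image of $\Phi^{-1}P$ consists of the functors described in the first assertion. Now apply Theorems~\ref{classification} and~\ref{main}. For the converse implications, note that $\V$ and $\Fun(I^\op,\V)$ underlie combinatorial $\sV$-model categories.
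\end{proof}

The strict model structure on pro-spectra presents $\Pro(\Sp)$, \cite{BHH}. For symmetric spectra, Corollary~\ref{strict} thus gives back the classification of \cite{Chorny} and the equivalence of homotopy theories expressed by its main theorem.

\section{Proof of Theorem~\ref{main}}\label{section-proof}

Assume (3). By Proposition~\ref{rigid}, $\V$ is regular and has compact unit. Then $P$ is fully faithful by Proposition~\ref{adjunction}, and its right adjoint $N$ is fully faithful by Theorem~\ref{classification}. This proves (1).

Assume (2). Then $N$ is an equivalence, so $\V$ is regular. Moreover $N$ preserves colimits, and hence so does $v\mapsto(NT_v)(\one)=\Gamma v$. So the unit is compact, and Proposition~\ref{rigid} gives (3).

It remains to show that (1) forces $\V$ to be stable. The functor $j\colon\M^\op\to\Pro(\M)^\op$ preserves finite colimits, because $\Map(jm,X)=X(m)$ is left exact in $m$. If $P$ is an equivalence, then $m\mapsto R^m$ preserves them too. In other words, each functor $\hom(-,x)$ takes finite limits in $\M$ to colimits in $\V$.

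Take first $\M=\V$, with terminal object $*$. Then $\hom(*,*)$ is both terminal and initial, so $\V$ is pointed. Furthermore $\Sigma\simeq\hom(\Omega\one,-)$ preserves limits, so $\Sigma\Omega\simeq\Omega\Sigma$.

Take next the module $\M$ of arrows in $\V$. It contains the fiber sequence
\begin{equation}\label{arrows}
(0\to\one)\longrightarrow(\one\xrightarrow{\id}\one)\longrightarrow(\one\to0).
\end{equation}
Mapping it into $(0\to x)$ gives a cofiber sequence $\Omega x\to0\to x$, natural in $x$. Hence $\Omega\Sigma\simeq\Sigma\Omega\simeq\id$. So $\Sigma$ is an equivalence, and $\V$ is stable by \cite[1.4.2.27]{HA}. \qed

\begin{remark}
Stability cannot be omitted from (2). Let $\V$ be the ordinary category of vector spaces over a field. Every linear endofunctor is left exact, since short exact sequences split, and so $P$ is an equivalence for $\M=\V$.

In Theorem~\ref{classification} stability is a hypothesis. It follows from condition (2) of that theorem whenever filtered colimits in $\V$ are left exact, because all small functors are then left exact. Indeed, applying this to the initial functor shows that $\V$ is pointed, and applying it to $\Sigma$ gives $\Sigma\Omega\simeq\Omega\Sigma$. Applying it to the cofiber functor and the sequence \eqref{arrows} tensored with $x$ gives $x\simeq\Omega\Sigma x$.
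\end{remark}

\end{document}
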